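\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate}
\usepackage{mathrsfs,hyperref}
\usepackage{fullpage}

\newcommand{\mbb}[1]{\mathbb #1}
\newcommand{\mf}[1]{\mathfrak #1}
\newcommand{\mc}[1]{\mathcal #1}
\newcommand{\ms}[1]{\mathscr #1}
\newcommand{\wh}{\widehat}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\Hom}{\operatorname{Hom}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\title{Finiteness of formal pushforwards via double duals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{\textit{Mathematics Subject Classification} (2020): 14D15, 13B35 (primary); 14B20 (secondary).}

\begin{document}

\begin{abstract}
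Harbater, Hartmann, and Krashen showed that on the formal completion of a normal quasi-projective scheme over a complete discrete valuation ring, a torsion-free coherent sheaf has finite torsion-free pushforward across a subset of codimension at least two in the closed fiber. We give a short elementary proof, by embedding the sheaf in its double dual and reducing once modulo the uniformizer.
\end{abstract}

\maketitle

\section{Introduction} \label{intro}

Removing a closed subset from an affine variety can greatly enlarge the module of sections of a coherent sheaf. For instance, once a divisor has been removed, functions may have poles of every order along it. If the sheaf is torsion-free and the subset has codimension at least two, however, then the sections remain finitely generated, by a theorem of Grothendieck (\cite[Corollaire~5.11.4]{EGA4}).

Motivated by patching in higher dimensions, Harbater, Hartmann, and Krashen proved a counterpart for formal schemes over a complete discrete valuation ring $T$ with uniformizer~$t$; see \cite[Theorem~6.5]{HHK}. This note gives a simpler proof of their theorem, in the following form. (They state it for quasi-projective $\ms X$.)

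\begin{thm*}[see Theorem~\ref{main}]
Let $\ms X$ be a normal integral scheme of finite type over $T$. Suppose that $V \subseteq U$ are open in its reduced closed fiber, and that $U \smallsetminus V$ has codimension at least two in $U$. Let $\wh f:\mf V \to \mf U$ be the corresponding inclusion of open subschemes of the formal completion of $\ms X$. Then $\wh f_*\ms F$ is finite and torsion-free for every torsion-free coherent sheaf $\ms F$ on $\mf V$.
\end{thm*}

The obstacle identified in \cite{HHK} is that the reductions $\ms F/t^n\ms F$ can have embedded points, so that Grothendieck's theorem does not apply to them. The proof there removes the offending submodule from each reduction, glues the quotients over two affine patches, and shows that the discarded submodules form a pro-zero system. This relies on Schenzel's comparison of symbolic and adic topologies (\cite{Schen}), and on Gabber's theorem that quasi-excellence passes to adic completions (\cite{KuSh}).

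We never reduce $\ms F$ modulo $t$. Over a Noetherian ring, finiteness passes to submodules; so for $U$ affine it is enough to treat $H = \Hom(\ms F^\vee,\mc O_{\mf V})$, which contains $\ms F(V)$. Since $V$ is quasi-affine, finitely many global sections generate $\ms F^\vee/t\ms F^\vee$, and evaluating on them gives an injection
\[H/tH \hookrightarrow \mc O_{X_1}(V)^n,\]
where $X_1$ is the closed fiber. The right-hand side is finite by Noether normalization, and so $H$ is finite by Nakayama's lemma for complete rings. The theorems of Schenzel, Gabber, and Grothendieck are not used, nor is any result of \cite{HHK}.

The individual devices have precedents. An injection modulo powers of $t$, followed by a form of Nakayama's lemma, also ends the original argument (\cite[Lemma~5.3, Proposition~5.4]{HHK}). Reasoning of this kind is familiar from local Lefschetz theory; see \cite{BdJ} and the chapter \emph{Algebraic and Formal Geometry} of \cite{stacks}. That reflexive formal sheaves have torsion-free reductions is observed in \cite[Theorem~8.7(b)]{HHK}, where it is applied to the question of coherence. Reductions of reflexive formal sheaves were used earlier by Kashiwara and Vilonen, in their complex analytic extension theorem in codimension three (\cite{KV}). Describing a reflexive sheaf through generators of its dual is classical (compare \cite[Proposition~1.1]{Hts80}). The point here is that such generators are needed only modulo $t$, and that this suffices for all torsion-free sheaves.

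\smallskip

{\bf Structure of the manuscript:} Section~\ref{background} sets up notation and lists the standard facts that we quote. Section~\ref{2 lemmas} contains two lemmas of commutative algebra. In Section~\ref{pushforwards} we prove finiteness for dual sheaves (Proposition~\ref{dual}) and deduce the theorem.

\section{Background and context} \label{background}

Our terminology is that of \cite{HHK}. A module is {\it finite} if it is finitely generated, and {\it torsion-free} if every non-zero-divisor of the ring acts injectively on it. A closed subset $Z$ of a scheme $Y$ has {\it codimension at least two} if $\dim \mc O_{Y,z} \ge 2$ for all $z \in Z$. When $Y$ is of finite type over a field and of pure dimension $d$, this says that $\dim Z \le d-2$, where $\dim \varnothing = -\infty$. Complete rings are understood to be separated.

Throughout, $T$ is a complete discrete valuation ring with uniformizer $t$. Given a $T$-scheme $\ms X$ of finite type, $X_1$ denotes the closed fiber, $X$ the reduced closed fiber, and $\mf X$ the formal completion along $X$. These three share one topological space, and $\mc O_{X_1} = \mc O_{\mf X}/t\mc O_{\mf X}$. An open set $W \subseteq X$ determines open subschemes $W_1 \subseteq X_1$ and $\mf W \subseteq \mf X$, and we put $\wh R_W = \mc O_{\mf X}(W)$. For $U \subseteq X$ open, a sheaf of modules $\ms M$ on $\mf U$ is {\it finite} (resp.\ {\it torsion-free}) if the $\wh R_W$-module $\ms M(W)$ has that property for each affine open $W \subseteq U$. We write $\ms M^\vee$ for the dual sheaf $\ms H\!om(\ms M,\mc O_{\mf U})$.

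Besides Noether normalization, we quote the following standard facts.

\begin{enumerate}[(A)]
\item
Let $W \subseteq X$ be an affine open set. Then $\wh R_W$ is Noetherian and $t$-adically complete, $\mf W = \Spf(\wh R_W)$, and $W_1 = \Spec(\wh R_W/t\wh R_W)$. If $W$ is cut out on $X$ by an affine open $\Spec(R) \subseteq \ms X$, then $\wh R_W$ is the $t$-adic completion of $R$. If $W' \subseteq W$ is the basic open set defined by $g \in \wh R_W$, then $\wh R_{W'}$ is the completion of $\wh R_W[1/g]$, and so is flat over $\wh R_W$. See \cite[5.1.9, 10.1, 10.6, 10.8]{EGA1} and \cite[Theorem~8.8]{Mats}.
\item
For $W$ affine, taking global sections is an equivalence from coherent sheaves on $\mf W$ to finite $\wh R_W$-modules. For any open $V \subseteq X$, if $\ms E$ is coherent on $\mf V$ then so is $\ms E^\vee$, and $\ms E/t\ms E$ is coherent on $V_1$. See \cite[10.10, 10.11]{EGA1}.
\item
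(Nakayama's lemma for complete rings.) Let $A$ be a $t$-adically complete ring, and let $H$ be an $A$-module with $\bigcap_i t^iH = 0$. If $H/tH$ is finite over $A$, then so is $H$. See \cite[Theorem~8.4]{Mats}.
\item
A Noetherian normal domain is the intersection of its localizations at height one primes, and its principal ideals have no embedded primes. See \cite[Theorem~11.5]{Mats}.
\item
If $\ms X$ is integral, then all irreducible components of $X_1$ have the same dimension. See \cite[Lemma~0B2J]{stacks} if $t \ne 0$ on $\ms X$; otherwise $X_1 = \ms X$ is irreducible.
\end{enumerate}

\section{Two general lemmas} \label{2 lemmas}

Both lemmas are well known, and we include their short proofs. The first will show that a torsion-free coherent formal sheaf embeds in its double dual.

\begin{lem} \label{embed}
Let $R$ be a Noetherian ring.
\begin{enumerate}[(a)]
\item If $R$ is reduced, then every finite torsion-free $R$-module $M$ embeds in $R^m$ for some~$m$.
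\item If $R$ is a normal domain and $t \in R$, then the $t$-adic completion $\wh R$ is reduced.
\end{enumerate}
\end{lem}

\begin{proof}
In part~(a), the total ring of fractions $Q$ of $R$ is a finite product of fields. So we have injections $M \hookrightarrow M \otimes_R Q \hookrightarrow Q^m$ for some $m$. Multiplying by a common denominator for the images of finitely many generators moves $M$ into $R^m$.

In part~(b), we may assume $t \ne 0$. Let $a \in \wh R$ satisfy $a^2=0$. Given $i \ge 1$, choose $r \in R$ with the same image as $a$ in $\wh R/t^{2i}\wh R = R/t^{2i}R$. Then $(r/t^i)^2 \in R$, and so $r/t^i \in R$ by normality. Hence $a \in t^i\wh R$. As $i$ is arbitrary, $a=0$.
\end{proof}

The second lemma is an elementary case of \cite[Corollaire~5.11.4]{EGA4}, concerning only the structure sheaf.

\begin{lem} \label{functions}
Let $Y = \Spec(C)$ be of finite type over a field $k$, of pure dimension $d$, and without embedded points. If $Z \subseteq Y$ is closed of codimension at least two, then $\mc O_Y(Y \smallsetminus Z)$ is a finite $C$-module.
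\end{lem}

\begin{proof}
By Noether normalization, $C$ is finite over a polynomial subring $P = k[x_1,\dots,x_d]$. Let $\pi:Y \to \mbb A^d_k$ be the corresponding morphism. Each associated point of $Y$ has closure of dimension $d$, and so maps to the generic point of $\mbb A^d_k$. Thus $C$ is torsion-free over $P$, and Lemma~\ref{embed}(a) gives an injection $\pi_*\mc O_Y \hookrightarrow \mc O_{\mbb A^d_k}^m$.

The closed set $\pi(Z)$ has dimension at most $d-2$. So its complement $\Omega$ is non-empty, and $\mc O_{\mbb A^d_k}(\Omega) = P$ by~(D). The open set $\pi^{-1}(\Omega) \subseteq Y \smallsetminus Z$ contains all the associated points of $Y$, so restriction of functions to it is injective. We obtain $P$-linear injections
\[\mc O_Y(Y \smallsetminus Z) \hookrightarrow \mc O_Y(\pi^{-1}(\Omega)) \hookrightarrow \mc O_{\mbb A^d_k}(\Omega)^m = P^m.\]
Therefore $\mc O_Y(Y \smallsetminus Z)$ is finite over $P$, and hence over $C$.
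\end{proof}

\section{Formal pushforwards} \label{pushforwards}

We first treat the dual of an arbitrary coherent sheaf.

\begin{prop} \label{dual}
Let $\ms X$ be a normal integral scheme of finite type over $T$. Let $U \subseteq X$ be a non-empty affine open set, and let $V \subseteq U$ be open, with $U \smallsetminus V$ of codimension at least two in $U$. Then for every coherent sheaf $\ms E$ on $\mf V$, the $\wh R_U$-module $H = \Hom(\ms E,\mc O_{\mf V})$ is finite.
\end{prop}

\begin{proof}
The coherent sheaf $\ms E/t\ms E$ on $V_1$ is generated by its global sections, because its pushforward to the Noetherian affine scheme $U_1$ is quasi-coherent. As $V$ is quasi-compact, finitely many of these sections, say $e_1,\dots,e_n$, suffice. Each $\phi \in H$ has a reduction $\bar\phi:\ms E/t\ms E \to \mc O_{V_1}$, and we define an $\wh R_U$-linear map
\[\rho:H \to \mc O_{X_1}(V)^n, \qquad \rho(\phi) = \bigl(\bar\phi(e_1),\dots,\bar\phi(e_n)\bigr).\]

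We claim that $\ker(\rho) = tH$. Clearly $\rho(tH)=0$. Conversely, if $\rho(\phi)=0$ then $\bar\phi = 0$, and so $\phi$ takes values in the subsheaf $t\mc O_{\mf V}$. If $t=0$ on $\ms X$, this means that $\phi=0$. Otherwise $t$ acts injectively on $\mc O_{\ms X}$, and hence on $\mc O_{\mf X}$ by flatness of completion. Then $t:\mc O_{\mf V} \to t\mc O_{\mf V}$ is an isomorphism of sheaves, and composing $\phi$ with its inverse gives $\psi \in H$ with $\phi = t\psi$. This proves the claim.

By~(D) and~(E), the scheme $U_1$ has no embedded points and is of pure dimension. So $\mc O_{X_1}(V)$ is finite over $\wh R_U/t\wh R_U$, by Lemma~\ref{functions}. Since this ring is Noetherian, the submodule $H/tH \hookrightarrow \mc O_{X_1}(V)^n$ is finite as well.

Finally, if $\phi \in \bigcap_i t^iH$, then $\phi$ maps $\ms E(W)$ into $\bigcap_i t^i\wh R_W = 0$ for every affine open $W \subseteq V$; so $\phi=0$. Thus $H$ is finite by~(C).
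\end{proof}

\begin{thm} \label{main}
Let $\ms X$ be a normal integral scheme of finite type over a complete discrete valuation ring $T$. Suppose that $V \subseteq U$ are open in the reduced closed fiber $X$, and that $U \smallsetminus V$ has codimension at least two in $U$. Let $\wh f:\mf V \to \mf U$ be the corresponding inclusion of formal schemes. Then $\wh f_*\ms F$ is finite and torsion-free for every torsion-free coherent sheaf $\ms F$ on $\mf V$.
\end{thm}

\begin{proof}
If $U' \subseteq U$ is a non-empty affine open set, then $\wh f_*\ms F(U') = \ms F(V \cap U')$, and the pair $V \cap U' \subseteq U'$ again satisfies the hypotheses. So we may assume that $U$ is affine and non-empty, and must show that $\ms F(V)$ is finite and torsion-free over $\wh R_U$.

For finiteness, consider the evaluation map
\begin{equation} \label{eval}
\ms F(V) \to \Hom(\ms F^\vee,\mc O_{\mf V}).
\end{equation}
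Its target is finite over the Noetherian ring $\wh R_U$, by Proposition~\ref{dual} with $\ms E = \ms F^\vee$. So it is enough to check that the map is injective. Let $s \in \ms F(V)$ be non-zero. Then $s|_W \ne 0$ for some $W \subseteq V$ that is cut out on $X$ by an affine open subset of $\ms X$, since such sets $W$ cover~$V$. The ring $\wh R_W$ is reduced, by~(A) and Lemma~\ref{embed}(b). So by Lemma~\ref{embed}(a) there is a linear form $\lambda:\ms F(W) \to \wh R_W$ with $\lambda(s|_W) \ne 0$. By~(B), $\lambda$ comes from a section of $\ms F^\vee$ over $W$. Hence $s$ has non-zero image under~\eqref{eval}.

For torsion-freeness, let $r \in \wh R_U$ be a non-zero-divisor, and cover $V$ by basic open subsets $W$ of $U$ that are contained in $V$. Each $\wh R_W$ is flat over $\wh R_U$ by~(A), and so $r$ remains a non-zero-divisor in $\wh R_W$. Thus $r$ acts injectively on each $\ms F(W)$, and therefore on $\ms F(V)$.
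\end{proof}

\begin{rem}
\begin{enumerate}[(a)]
\item
The module used in \cite[Remark~6.6(b)]{HHK} to exhibit the problem of embedded points is isomorphic to the ideal $I=(x,t)$ of $k[x][[t]]$, for $k$ a field. The class of $t$ in $I/tI$ is non-zero and is killed by $x$. The proof above replaces $I$ by $I^{\vee\vee} = k[x][[t]]$, whose reduction is torsion-free.
\item
The sections $e_1,\dots,e_n$ in the proof of Proposition~\ref{dual} are not required to lift to $\mf V$. This matters, since a formal line bundle on $\mf V$ may have no non-zero global sections (\cite[Example~8.3]{HHK}). In particular, we do not assume that $\ms F$ extends to a coherent sheaf on $\mf U$.
\item
With one more standard fact, the theorem extends to integral $\ms X$ that need not be normal. That fact is the finiteness of the normalization $\nu:\ms X' \to \ms X$, which holds because $T$ is complete (\cite[Scholie~7.8.3]{EGA4}).

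Namely, take $U$ affine, and let $U',V'$ be the inverse images of $U,V$. By~(E) and the finiteness and surjectivity of $\nu$, the closed fibers of $\ms X$ and $\ms X'$ are pure of the same dimension, and $\dim(U' \smallsetminus V') = \dim(U \smallsetminus V)$. So Proposition~\ref{dual} applies to $V' \subseteq U'$. If $\Spec(R) \subseteq \ms X$ is open with normalization $\Spec(R')$, then $\wh R \to \wh{R'}$ is injective, because completion is exact on finite modules. Hence $\mc O_{\mf V} \subseteq \wh\nu_*\mc O_{\mf V'}$, and $\wh R$ is reduced. So~\eqref{eval} is injective as before, and
\[\ms F(V) \hookrightarrow \Hom(\ms F^\vee,\wh\nu_*\mc O_{\mf V'}) = \Hom(\wh\nu^*(\ms F^\vee),\mc O_{\mf V'}).\]
The last module is finite over $\mc O_{\mf X'}(U')$ by Proposition~\ref{dual}, and that ring is finite over $\wh R_U$ by~(C). Thus $\ms F(V)$ is finite. The proof of torsion-freeness is unchanged.
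\end{enumerate}
\end{rem}

\end{document}
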